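\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde O}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Dual}{\mathrm{Dual}}
\newcommand{\E}{\mathbb{E}}

\title{Combinatorial Minimum Cost Flow on Dense Graphs\\ by Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Jiang and Saranurak recently gave a combinatorial algorithm for exact
minimum-cost flow with running time $n^{2+o(1)}$. We give a short,
self-contained proof of their theorem. It uses no DAG projections, path covers,
length-constrained expander hierarchies or multiplicative weight updates.

The proof rests on two facts. First, an exact solution can be boosted from an
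oracle that loses an $n^{o(1)}$ factor in both flow value and cost, and that
returns no dual solution. Second, weighted push-relabel is such an oracle once it
has suitable edge weights, and these weights can be read off from vertex orders
produced by earlier runs of push-relabel itself.
\end{abstract}

\section{Introduction}

An instance of minimum-cost flow (MCF) consists of a directed graph $G=(V,E)$
with $n$ vertices and $m$ edges, capacities $U$, costs $\ell$, and a demand $D$.
We must route $D$ within the capacities as cheaply as possible. As
in~\cite{HJS26b}, the data are taken to be polynomially bounded integers, and
costs may be negative.

Cost scaling solves MCF in $\tO(mn)$ time by working in the residual
graph~\cite{GT87}. Interior-point methods solve it in $m^{1+o(1)}$
time~\cite{CKL22}. That approach has since been simplified~\cite{KMPS26}, and for
maximum flow its outer loop can be removed~\cite{LW26}, but it continues to rely
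on dynamic min-ratio data structures. A separate line of work keeps to augmenting
paths and reaches $n^{2+o(1)}$ time for bipartite matching~\cite{CK24} and maximum
flow~\cite{BBST24,BBLST25}.

Haeupler, Jiang and Saranurak~\cite{HJS26b} extended this line to costs. They
reduce MCF to a $(1+\varepsilon)$-approximate primal-dual problem, and then reduce
that problem to DAGs. The second reduction needs bounded-width path covers,
well-separated low-diameter decompositions, a directed length-constrained expander
hierarchy, and algorithms that project both flows and cuts. We know of no other
proof of their theorem.

\paragraph{Our result: a short proof.}
We prove the same theorem without these tools.

\begin{theorem}\label{thm:main}
A randomized combinatorial algorithm computes an exact minimum-cost flow, with
high probability, in $n^{2+o(1)}$ time. On multigraphs the time is
$(m+n^2)\,n^{o(1)}$.
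\end{theorem}

The algorithm is combinatorial in the sense of~\cite{HJS26b}: it finds flows by
augmenting along paths and cycles of residual graphs. The only algorithmic results
we use without proof are Dijkstra's algorithm and link-cut trees. We do not
reprove the reduction to DAGs of~\cite{HJS26b}, since we bypass it.

\paragraph{Our approach: change only the weights.}
For positive edge weights $w$, let $K(w)=\sum_e 1/w(e)$. Write $|f|$ for the value
of an $s$--$t$ flow and $\bar w(f)=\sum_e w(e)f(e)/|f|$ for its average path
weight. The proof has three parts.
\begin{enumerate}
\item \textbf{Boosting.} Exact MCF reduces to approximating, within $n^{o(1)}$ in
both parameters, the largest flow of a given average cost.
\item \textbf{Reweighting.} We compute weights $w$ that dominate the suitably
scaled costs, have $K(w)=\tO(n)$, and admit a large flow of average weight
$n^{1+o(1)}$.
\item \textbf{Weighted Push-Relabel.} Given such weights, a large flow of small
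weight can be found in $n^{2+o(1)}$ time.
\end{enumerate}
The second part consists of repeated applications of the following theorem.

\begin{theorem}[Reweighting]\label{thm:reweight}
There is an integer $\lambda=\log^{O(1)}n$ with the following property. Let $G$
have $O(\log n)$ edges between any two vertices and positive integer weights $w$.
In $\tO(n^2+nK(w))$ time we can compute random integer weights $w'\ge w$ with
$K(w')=\tO(n)$ such that, for each fixed feasible $s$--$t$ flow $f\ne0$, with
probability at least $1-1/\log n$ there exists a feasible $s$--$t$ flow $f'$ with
\[
|f'|=|f|/\lambda\qquad\text{and}\qquad \bar w'(f')\le\lambda\,(\bar w(f)+n).
\]
\end{theorem}

The flow $f'$ only has to exist. The algorithm never computes it, and this is
why no projection algorithms are needed.

\section{Overview}

\subsection{Boosting a Crude Primal Oracle}

We keep the costs non-negative and hold a solution of cost $\Gamma$. In each
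iteration we try to route the demand from scratch at cost $\Gamma/2$. If we fail,
then $F$ units remain and every residual path has length more than $h$, for some
$F$ and $h$ with $hF\ge\Gamma/n^{o(1)}$. Residual distances then give potentials
that take $hF$ off the cost of every solution. Either way $\Gamma$ shrinks by a
factor $1-1/n^{o(1)}$, and at $\Gamma=0$ we are done.

\paragraph{Comparison with earlier boosting.}
Applying potentials and reversing the edges that become negative is also the basis
of the boosting in~\cite{HJS26b}, where the oracle must have cost ratio
$1+\varepsilon$ and must return a dual solution. For undirected transshipment,
crude dual approximations were known to be boostable~\cite{Zuz21}. Here the
oracle is crude and purely primal, and the dual comes from Dijkstra's algorithm.

\subsection{Reweighting}

Weights of about $n$ make $K$ small, but a path may then weigh $n^2$. Dividing
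all weights by $z=n^{o(1)}$ makes paths $z$ times lighter and $K$ at most $z$
times larger. Theorem~\ref{thm:reweight} restores $K$ and loses only a
polylogarithmic factor. After $\log_z n$ such steps, paths weigh $n^{1+o(1)}$.

To prove Theorem~\ref{thm:reweight}, we record polylogarithmically many vertex
orders per vertex, and add to each edge its smallest rank difference in any of
them. Each order contributes little to $K$. A path that moves forward in a
recorded order gains at most $n$ in weight, so the obstacle is backward edges.

We start from an arbitrary ordered bisection and play a cut-matching game on its
backward edges. If the game finds a sparse cut, we reorder along the cut and the
backward capacity drops. Otherwise many backward edges form a \emph{hub}: a path
can jump from its first hub edge to its last along the flows of the game. These
flows remain light because we record an order in which each of them moves forward.
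When all backward edges are accounted for, we recurse on the blocks.

\paragraph{Connection to previous work.}
Rank differences as weights are due to~\cite{BBST24}, and jumping between the
first and last terminal of a well-connected set appears
in~\cite{BBST24,BBLST25}. Increasing the tractable path length by a factor $z$ at
a time follows~\cite{HJS26a,HJS26b}. Improving a balanced separator by swapping in
sparse cuts is the idea of~\cite{LPS25}, used for digraphs in~\cite{HSW25}.
Charging randomly cut edges against cluster sizes follows~\cite{BPW20}. The
cut-matching game is from~\cite{KRV09,Lou10}, and we complete partial matchings
with fictitious edges as in~\cite{CGL20}.

\subsection{Weighted Push-Relabel}

We use the algorithm of~\cite{BBST24} in a form close to its minimum-cost version
in~\cite{HJS26b}, including the cancellation of cycles. Rounding the labels
separately for each edge gives a short analysis on arbitrary digraphs.

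\section{Preliminaries}

We assume that $n$ is large, and let it also count the three vertices added in
Section~\ref{sec:boost}. Capacities are positive, $m\le\poly(n)$, and there are no
self-loops. The notation $\tO$ hides a fixed power of $\log n$. Fix
\[
k=\lceil\log\log n\rceil,\qquad z=\lceil n^{1/k}\rceil .
\]
Then $z^k\ge n$, and both $z$ and $(\log n)^{O(k^2)}$ are $n^{o(1)}$.

\paragraph{Flows.}
A flow $f:E\to\mathbb R_{\ge0}$ \emph{routes} $D$ if the net outflow at every
vertex $v$ is $D(v)$. It is \emph{feasible} if $f\le U$. For a function $x$ on
edges, let $x(f)=\sum_e x(e)f(e)$ and $\bar x(f)=x(f)/|f|$. Removing cycles from
an $s$--$t$ flow keeps its value and does not increase $x(f)$ when $x\ge0$. So we
may treat $s$--$t$ flows as sums of simple paths. We use ``cost'' and ``length''
interchangeably for $\ell$.

\paragraph{Residual graphs.}
For each edge $e=(u,v)$, the residual graph $G_g$ has a \emph{forward arc} $(u,v)$
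of capacity $U(e)-g(e)$ and a \emph{reverse arc} $(v,u)$ of capacity $g(e)$. Arcs
of capacity zero are omitted. We give the forward arc length $\ell(e)$ and the
reverse arc length \emph{zero}. When $\ell\ge0$, augmenting $g$ by a residual flow
$f$ therefore raises its cost by at most the length of $f$.

\paragraph{Link-cut trees.}
Link-cut trees~\cite{ST83} maintain a rooted forest with numbers on its arcs. In
$O(\log n)$ amortized time they link, cut, find a root, and find a minimum or add
a constant on the path to a root. In $\tO(m)$ time they also decompose an acyclic
integral $s$--$t$ flow into at most $m$ paths, listing the amount, first edge and
last edge of each.

\section{Boosting Short Flows to Minimum Cost Flow}\label{sec:boost}

For non-negative lengths, let $\nu(h)$ be the largest value of a feasible
$s$--$t$ flow $f$ with $\ell(f)\le h|f|$.

\begin{definition}
A \emph{$\rho$-oracle} is given a graph with non-negative integer lengths,
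vertices $s,t$, and a bound $h\in[1/\poly(n),\poly(n)]$. It returns an integral
feasible $s$--$t$ flow $f$ with $\ell(f)\le\rho h|f|$, such that
$|f|\ge\nu(h)/\rho$ with high probability.
\end{definition}

\begin{theorem}\label{thm:boost}
Let $1\le\rho\le(\log n)^{O(k)}$. With high probability, MCF can be solved exactly
using $n^{o(1)}$ calls to a $\rho$-oracle on graphs with $O(m+n)$ edges, and
$(m+n)n^{o(1)}$ further time.
\end{theorem}

Theorem~\ref{thm:oracle} below implements such an oracle in $\tO(m)+n^{2+o(1)}$
time. The two theorems together give Theorem~\ref{thm:main}. In this section we
assume that all oracle calls succeed, which holds by a union bound.

\subsection{Removing All Short Paths}

Choose $J=O(k)$ so that $z^J$ exceeds the total capacity of every network
considered below. Put $\sigma=\rho^J=n^{o(1)}$.

\begin{lemma}\label{lem:clear}
Let $\ell\ge0$, let $g$ be an integral feasible $s$--$t$ flow, and let
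$h\in[1/\poly(n),\poly(n)]$. With $O(k\rho z)$ oracle calls we can augment $g$, at
a cost of at most $\sigma h$ per added unit, so that $G_g$ has no $s$--$t$ path of
length at most $h$.
\end{lemma}

\begin{proof}
Run phases $j=J-1,\dots,0$. In phase $j$, call the oracle on the current residual
graph with bound $\rho^jh$. If the returned flow has value at least $z^j/\rho$,
augment by it and repeat. Otherwise end the phase. Each augmentation costs at most
$\rho^{j+1}h\le\sigma h$ per unit.

When phase $j$ ends, the residual graph has $\nu(\rho^jh)<z^j$. Hence phase $j$
starts with $\nu(\rho^{j+1}h)<z^{j+1}$; for $j=J-1$ this holds by the choice of
$J$. The net effect of the augmentations of phase $j$ is a feasible flow in the
residual graph at the start of the phase. Cancelling opposite arcs does not
increase length, so this flow has average length at most $\rho^{j+1}h$. Its value
is thus below $z^{j+1}$, and the phase has at most $\rho z$ augmentations.

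At the end $\nu(h)<1$. Residual capacities are integers, so no path of length at
most $h$ remains.
\end{proof}

\subsection{Primal or Dual Progress}

For potentials $\phi:V\to\mathbb Z$ and $e=(u,v)$, put
$\ell_\phi(e)=\ell(e)+\phi(u)-\phi(v)$ and
\[
\Dual(\phi)=-\sum_vD(v)\phi(v)-\sum_eU(e)\max\{0,-\ell_\phi(e)\}.
\]
To \emph{reprice} an instance by $\phi$, replace $\ell$ by $\ell_\phi$. Then
reverse each negative edge $e=(u,v)$, negate its cost, and move $U(e)$ units of
$D$ from $u$ to $v$. The new costs are non-negative. Replacing $f(e)$ by
$U(e)-f(e)$ on reversed edges is a bijection between the old and new feasible
solutions. The image of $f$ costs
\begin{equation}\label{eq:reprice}
\ell_\phi(f)+\sum_eU(e)\max\{0,-\ell_\phi(e)\}=\ell(f)-\Dual(\phi).
\end{equation}
So repricing preserves optimality. Let $L=1+\lfloor\log_2\sum_eU(e)\rfloor$.

\begin{lemma}\label{lem:progress}
Consider a feasible instance with $\ell\ge0$, and let $1\le\Gamma\le\poly(n)$.
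With $\tO(\rho z)$ oracle calls we can find either an integral solution of cost at
most $\Gamma/2$, or integer potentials $0\le\phi\le\Gamma+1$ with
$\Dual(\phi)\ge\Gamma/(4L\sigma)$.
\end{lemma}

\begin{proof}
Add a source $s$ and a sink $t$. Add zero-cost edges $(s,v)$ of capacity $D(v)$
when $D(v)>0$, and $(v,t)$ of capacity $-D(v)$ when $D(v)<0$. Start with $g=0$.
While an amount $F>0$ is unrouted, apply Lemma~\ref{lem:clear} with
$h=\Gamma/(2L\sigma F)$. Each application costs at most $\Gamma/(2L)$. If every
application at least halves $F$, there are at most $L$ of them, and we obtain a
solution of cost at most $\Gamma/2$.

Otherwise, stop at the first application that leaves $F'>F/2$ unrouted. Let
$h'=\lfloor h\rfloor+1$, and let $\phi(v)$ be the minimum of $h'$ and the distance
from $s$ to $v$ in $G_g$. The distance to $t$ is at least $h'$. So $\phi=0$ at
vertices with unsent supply and $\phi=h'$ at vertices with unmet demand. Summing
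over the original vertices and edges gives
\[
-\sum_vD(v)\phi(v)=h'F'+\sum_{e=(u,v)}g(e)\,(\phi(v)-\phi(u)).
\]
Each term of the last sum is non-negative, because $g(e)>0$ gives a reverse arc of
length zero. If $\ell_\phi(e)<0$, then $e$ has no forward arc, so $g(e)=U(e)$, and
its term is at least $-U(e)\ell_\phi(e)$ because $\ell(e)\ge0$. Therefore
$\Dual(\phi)\ge h'F'\ge\Gamma/(4L\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boost}]
To obtain a first solution, add one vertex and route all of $D$ through it on new
edges of cost $n\max_e|\ell(e)|+1$. An optimal solution uses these edges only if
the input is infeasible. Reprice by $\phi=0$ to make the costs non-negative.

We now hold an integral solution, of cost $\Gamma\le\poly(n)$ say. While
$\Gamma>0$, apply Lemma~\ref{lem:progress}, and either adopt the new solution or
reprice by $\phi$. By~\eqref{eq:reprice}, the integer $\Gamma$ shrinks by a factor
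of at least $1-1/(4L\sigma)$. So it reaches zero after $\tO(\sigma)$ iterations,
and a solution of cost zero is optimal. Undoing the reversals gives an optimal
solution of the input. An iteration changes each $|\ell(e)|$ by at most
$\Gamma+1$, so all numbers stay polynomially bounded.
\end{proof}

\section{Short Flows via Reweighting}\label{sec:oracle}

\begin{theorem}\label{thm:oracle}
For $\rho=32(2\lambda)^k$, a $\rho$-oracle can be implemented in
$\tO(m+(z+\rho)n^2)$ time.
\end{theorem}

We use Theorem~\ref{thm:reweight}, proved in Section~\ref{sec:reweight}, and the
following lemma, proved in Section~\ref{sec:pr}.

\begin{lemma}[Weighted push-relabel]\label{lem:pr}
Given a graph with positive integer weights $w$, vertices $s,t$, and an integer
$H\ge1$, in $\tO(|E|+H(|V|+K(w)))$ time we can compute an integral feasible
$s$--$t$ flow $f$ and labels $y:V\to\{0,\dots,H\}$ with $y(s)=H$ and $y(t)=0$,
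such that:
\begin{enumerate}
\item[(a)] if $e=(u,v)$ has $f(e)>0$, then $y(u)-y(v)\ge w(e)$;
\item[(b)] if $e=(u,v)$ has $f(e)<U(e)$, then $y(u)-y(v)\le4w(e)$;
\item[(c)] $|f|\ge|g|/2$ for every feasible $s$--$t$ flow $g$ with
$\bar w(g)\le H/8$.
\end{enumerate}
By (a), $f$ is acyclic, labels decrease along its paths, and each of its paths has
weight at most $H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $\hat\ell(e)$ be the least power of two that is at least $1+n\ell(e)/h$. Merge
parallel edges with equal $\hat\ell$, which leaves $O(\log n)$ edges between any
two vertices. Put $w_0=z^k\hat\ell$. For $i=1,\dots,k$, obtain $w_i$ by applying
Theorem~\ref{thm:reweight} to $\lceil w_{i-1}/z\rceil$. Run Lemma~\ref{lem:pr}
with $w_k$ and $H=\rho n$, and split the flow back over the merged edges. Repeat
all this $O(\log n)$ times and return the largest flow.

\paragraph{Correctness.}
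By induction $w_i\ge z^{k-i}\hat\ell$, so $w_k\ge n\ell/h$. Every returned path
thus has length at most $Hh/n=\rho h$.

Suppose $\nu(h)>0$, and let $f_0$ be a sum of simple paths attaining $\nu(h)$.
Since $\hat\ell\le2+2n\ell/h$, we have $\bar w_0(f_0)\le4nz^k$. Rounding weights
up adds at most $n$ to a simple path. So, with probability at least
$1-k/\log n\ge1/2$, Theorem~\ref{thm:reweight} successively gives feasible flows
$f_1,\dots,f_k$ with
\[
|f_i|=|f_{i-1}|/\lambda,\qquad
\bar w_i(f_i)\le\lambda\bigl(\bar w_{i-1}(f_{i-1})/z+2n\bigr).
\]
Here $f_{i-1}$ is fixed before the random choices of step $i$. By induction
$\bar w_i(f_i)\le4n(2\lambda)^iz^{k-i}$, so $\bar w_k(f_k)\le H/8$. By (c), the
computed flow has value at least $\nu(h)/(2\lambda^k)\ge\nu(h)/\rho$.

\paragraph{Complexity.}
We have $K(w_i)=\tO(n)$ for all $i$; for $i=0$ this is because $z^k\ge n$. Hence
$K(\lceil w_i/z\rceil)=\tO(zn)$, and each reweighting takes $\tO(zn^2)$ time. The
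last step takes $\tO(\rho n^2)$ time.
\end{proof}

\section{The Reweighting Construction}\label{sec:reweight}

In this section we prove Theorem~\ref{thm:reweight}. We need the standard analysis
of the cut-matching game~\cite{KRV09,Lou10}, whose proof is included in
Appendix~\ref{app:mix}.

\begin{lemma}[Mixing]\label{lem:mix}
There is an integer $T=O(\log^2n)$ such that the following holds for every set $A$
of size $p\le n^3$. Start with the $A\times A$ identity matrix $W_0=I$. In round
$i=1,\dots,T$:
\begin{itemize}
\item Draw $\xi\in\{\pm1\}^A$ uniformly and sort $A$ by $W_{i-1}\xi$. Let $A^-$
and $A^+$ be the first and last $\lfloor p/2\rfloor$ elements.
\item An adversary picks a doubly stochastic matrix $M_i$ supported on
$(A^-\times A^+)\cup(A^+\times A^-)$, except that $M_i(a,a)=1$ for the middle
element $a$ when $p$ is odd. Set $W_i=\frac12(I+M_i)W_{i-1}$.
\end{itemize}
With high probability, every entry of $W_T$ is at most $5/(4p)$.
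\end{lemma}

Put $\delta=1/(32T)$.

\subsection{The Algorithm}

We describe how to split a \emph{cluster} $C\subseteq V$ of size $r\ge2$. The
first cluster is $V$. We maintain an ordered partition of $C$ into \emph{blocks},
and call an edge of $G[C]$ \emph{backward} if it goes from a later block to an
earlier one. We also maintain a set $B$ of \emph{pending} edges. Initially the
blocks are two arbitrary halves of $C$, and $B$ consists of all backward edges.

While $B\ne\emptyset$, choose a power of two $q$ that maximizes the total capacity
of
\[
A=\{e\in B: q\le U(e)<2q\}.
\]
Let $p=|A|$, and play the game of Lemma~\ref{lem:mix} on $A$ as follows. Each edge
of $A$ is regarded as located at its tail.

\paragraph{One round of the game.}
We make two \emph{calls}, one from $A^-$ to $A^+$ and one from $A^+$ to $A^-$. A
call from $A_1$ to $A_2$ uses $G[C]$ with weights $w$ and capacities $U/\delta$. A
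new source is joined to each vertex $v$ by one edge, of capacity $q$ times the
number of edges of $A_1$ located at $v$. A new sink is attached in the same way
using $A_2$. The new edges have weight $1$. We run Lemma~\ref{lem:pr} with
$H=r+8$, and \emph{record} the order of $C$ by decreasing label.

The call \emph{fails} if it leaves more than $\delta qp$ of its supply unsent. In
that case we end the game with a cut step.

If neither call fails, decompose both flows into paths. Assign the paths to edges
of $A$ located at their ends, splitting amounts when necessary, so that each edge
sends at most $q$ and receives at most $q$. Let $qR_i(a,b)$ be the amount sent
from $a$ to $b$, and put $R_i(a,a)=1$ for the middle element if there is one.
Greedily pair the unsent supply of each call with its unfilled sink capacity. This
completes $R_i$ to a legal matrix $M_i\ge R_i$, and the entries of $M_i-R_i$ sum
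to at most $2\delta p$. If all $T$ rounds pass, we end the game with a hub step.

\paragraph{Cut step.}
Let $y$ be the labels of the failed call. Draw $\theta$ uniformly from
$\{5,\dots,r+4\}$ and put $S=\{v\in C:y(v)\ge\theta\}$. Let $Y$ be the smaller of
$S$ and $C\setminus S$. Take the vertices of $Y$ out of their blocks and make $Y$
a new block, placed last if $Y=S$ and first otherwise.

Delete from $B$ all edges with tail in $Y$. Then consider the edges from $S$ to
$C\setminus S$. Add to $B$ those that the failed call saturated, and declare the
others \emph{unlucky}.

\paragraph{Hub step.}
Let $Q_i=\frac12(I+R_i)$ and $Q=Q_T\cdots Q_1$, so that $Q\le W_T$ entrywise. Let
$X$ consist of those $a\in A$ whose row and column in $Q$ both sum to at least
$7/8$. Call $X$ a \emph{hub} of $C$, and delete it from $B$.

\paragraph{Recursion and output.}
When $B$ is empty, each block with at least two vertices becomes a cluster and is
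split recursively. This yields an order $\tau:V\to\{1,\dots,|V|\}$ in which every
cluster is an interval, with its blocks in their final order. We record $\tau$ as
well. For $e=(u,v)$, the output is
\[
w'(e)=w(e)+\min|\mathrm{rank}(u)-\mathrm{rank}(v)|,
\]
where the minimum is over all recorded orders that contain both $u$ and $v$.

\subsection{Size and Complexity}

\begin{lemma}\label{lem:count}
Every vertex lies in the cluster of at most $N=O(\log^5n)$ games.
\end{lemma}

\begin{proof}
We show that each game lowers the total capacity $U(B)$ by at least $\delta qp/2$.

Consider a cut step. By Lemma~\ref{lem:pr}(b), a vertex with an unsaturated source
edge has label at least $r+4$, so it lies in $S$. A vertex with an unsaturated
sink edge has label at most $4$, so it lies outside $S$. The unsent supply equals
the unfilled sink capacity and exceeds $\delta qp$. Hence more than $\delta p$
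edges of $A$ are located on each side, and we delete capacity at least
$\delta qp$. The flow has value at most $qp/2$, and each of its paths leaves $S$
at most once. So the saturated edges that we add have $U$-capacity at most
$\delta qp/2$.

Consider a hub step. Changing the $T$ factors of $W_T$ into those of $Q$ one at a
time loses total mass at most $\delta p$ per factor, as all factors have row and
column sums at most $1$. So the entries of $W_T-Q$ sum to at most $p/32$. At most
$p/4$ rows and $p/4$ columns lose more than $1/8$, and thus $|X|\ge p/2$.

Since $2qp\ge U(A)\ge U(B)/O(\log n)$, a cluster has $O(\delta^{-1}\log^2n)$
games. Blocks have size at most $\lceil r/2\rceil$, so the recursion has depth
$O(\log n)$.
\end{proof}

It follows that the recorded orders have total size at most $(2TN+1)n$. An order
on $r$ vertices has $O(r\log n)$ edges at each rank difference $d$, so the
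reciprocals of its rank differences sum to $O(r\log^2n)$. Hence $K(w')=\tO(n)$.

A call on $C$ takes $\tO(r^2+rK_C)$ time, where $K_C$ is the part of $K(w)$
contributed by $G[C]$. The matrices $R_i$ and $M_i$ have $\tO(r^2)$ nonzero
entries, all multiples of $1/q$. We only multiply them by vectors, exactly, with
numbers of $\tO(1)$ bits. By Lemma~\ref{lem:count}, the total time is
$\tO(n^2+nK(w))$.

\subsection{Rerouting a Flow}

\begin{lemma}\label{lem:backward}
Every backward edge of the final partition of $C$ is unlucky in a cut step on $C$
or belongs to a hub of $C$.
\end{lemma}

\begin{proof}
At all times, every backward edge is pending, unlucky or in a hub. This holds
initially and is preserved by hub steps. After a cut step, a backward edge with an
endpoint in $Y$ goes from $S$ to $C\setminus S$, so it is pending or unlucky. Any
other backward edge was backward before and keeps its status. At the end no edge
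is pending.
\end{proof}

Give an edge a penalty of $|C|$ whenever it is unlucky in a cut step on $C$, and
let $\pi(e)$ be its total penalty. By Lemma~\ref{lem:pr}(b), at most $4w(e)$ of
the $|C|$ thresholds make $e$ unlucky in a given step. Therefore
\begin{equation}\label{eq:penalty}
\E[\pi(e)]\le4Nw(e).
\end{equation}

With high probability, the conclusion of Lemma~\ref{lem:mix} holds in every game
that ends in a hub. (For this statement, imagine that the other games are played
to the end arbitrarily.) The next lemma assumes this event.

\begin{lemma}\label{lem:hub}
Let $X$ be a hub of $C$, and let $\alpha:X\times X\to\mathbb R_{\ge0}$ have row
and column sums at most $2q$. Then we can simultaneously send $\alpha(a,b)$ from
the tail of $a$ to the tail of $b$, for all $a,b$, along walks of $w'$-weight at
most $12T|C|$. The load on each edge is at most $8$ times its total flow in the
calls of the game.
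\end{lemma}

\begin{proof}
A flow path of a call has $w$-weight at most $r+8$ and moves forward in the order
recorded for that call. So its $w'$-weight is at most $2r+8\le6r$.

We first define a routing $\Phi$ that sends $qQ(a,c)$ from $a$ to $c$, for all
$a,c\in A$. For each sequence $a=a_T,\dots,a_0=c$, send
$q\prod_iQ_i(a_i,a_{i-1})$ along it. A step with $a_i\ne a_{i-1}$ uses the round-$i$
flow paths from $a_i$ to $a_{i-1}$, in proportion to their amounts. Every $Q_j$
has row and column sums at most $1$. So step $i$ sends at most
$qQ_i(b,b')\le qR_i(b,b')$ from $b$ to $b'\ne b$. Thus the load of $\Phi$ is at
most the total flow of the calls, and its walks have $w'$-weight at most $6Tr$.

For $a,b\in X$, put $\mu_c=\min\{Q(a,c),Q(c,b)\}$. All entries of $Q$ are at most
$5/(4p)$, so
\[
\sum_c\mu_c\ \ge\ \tfrac78+\tfrac78-\sum_c\max\{Q(a,c),Q(c,b)\}\ \ge\ \tfrac12 .
\]
Send $\alpha(a,b)$ from $a$ to $b$ through the intermediate points $c$, in
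proportion to $\mu_c$. The amount through $c$ is at most $2\mu_c\alpha(a,b)$. Over
all pairs, the first legs send at most $4qQ(a,c)$ from $a$ to $c$, and the second
legs send at most $4qQ(c,b)$ from $c$ to $b$. So eight copies of $\Phi$ suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reweight}]
It remains to construct $f'$. Decompose $f$ into simple paths, and traverse each
path $P$ from $s$. Whenever the next edge $a$ lies in a hub, choose one such hub
$X$ and let $b$ be the last edge of $P$ in $X$. \emph{Jump} from the tail of $a$
to the tail of $b$, traverse $b$, and continue. Each hub is chosen at most once on
$P$.

For a hub $X$, the jumps starting at $a$ carry at most $f(a)\le U(a)<2q$ in total,
and likewise for the jumps ending at $b$. So Lemma~\ref{lem:hub} turns all jumps
into walks. Each edge takes part in at most $2TN$ calls, each of which puts at
most $U(e)/\delta$ on it. The resulting flow has value $|f|$ and exceeds the
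capacities by a factor of at most $1+16TN/\delta$.

We now bound the weight of the walk obtained from $P$. By Lemma~\ref{lem:count},
the sum of $|C|$ over all hubs is at most $Nn$. So the jumps have total
$w'$-weight at most $12TNn$.

For the retained edges, consider how far the sequence of jumps and retained edges
moves backward in $\tau$. A chosen hub of $C$ accounts for one jump and one edge,
each moving back by less than $|C|$. Every other retained edge $e$ lies in no hub.
If it moves back, it is a backward edge of the smallest cluster $C$ containing its
endpoints. By Lemma~\ref{lem:backward} it is unlucky there, so it moves back by
less than $|C|\le\pi(e)$. The total backward movement is therefore at most
$2Nn+\pi(P)$, and the total forward movement exceeds it by less than $n$. Since
$w'(u,v)\le w(u,v)+|\tau(u)-\tau(v)|$, the whole walk has $w'$-weight at most
\[
w(P)+2\pi(P)+(1+4N+12TN)\,n .
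\]

By~\eqref{eq:penalty} and Markov's inequality, $\pi(f)\le8N\log n\cdot w(f)$ with
probability at least $1-1/(2\log n)$. Together with the mixing event, this holds
with probability at least $1-1/\log n$. Averaging over $P$, the new flow then has
average $w'$-weight $\tO(\bar w(f)+n)$. Dividing it by a sufficiently large
$\lambda=\log^{O(1)}n$ gives $f'$.
\end{proof}

\section{Weighted Push-Relabel}\label{sec:pr}

In this section we prove Lemma~\ref{lem:pr}.

\paragraph{Algorithm.}
Start with $f=0$ and $y=0$. For $e=(u,v)$, let
\[
d(e)=\lfloor y(u)/w(e)\rfloor-\lfloor y(v)/w(e)\rfloor .
\]
The forward arc of $e$ is \emph{admissible} if it is residual and $d(e)=3$. The
reverse arc is admissible if it is residual and $d(e)=2$. While $y(s)<H$, follow
admissible arcs from $s$. If we reach $t$ or close a cycle, augment along the path
or cycle by its bottleneck capacity. If we get stuck at $v\ne t$, raise $y(v)$ by
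one.

\paragraph{Correctness.}
We maintain that $f(e)>0$ implies $d(e)\ge2$, and that $f(e)<U(e)$ implies
$d(e)\le3$. Augmentations only affect edges with $d(e)\in\{2,3\}$, so they
preserve both implications. Raising $y(v)$ changes each $d(e)$ by at most one, and
could violate an implication only if an admissible arc left $v$. The two
implications give (a) and (b).

By (a), $f$ is always a sum of $s$--$t$ paths along which labels decrease. We claim
that no label exceeds $y(s)$. Suppose we are about to raise $v\ne s$. If we entered
$v$ by a forward arc $(u,v)$, then $y(v)<y(u)\le y(s)$. If we entered by a reverse
arc, then $v$ lies on a flow path, and again $y(v)<y(s)$. So all labels lie in
$\{0,\dots,H\}$.

For (c), write $\Delta(e)=y(u)-y(v)$. Edges not saturated by $f$ have
$\Delta(e)\le4w(e)$. Saturated edges have $g(e)\le f(e)$, and $f(e)\Delta(e)\ge0$
on every edge. Hence
\[
H|g|=\Delta(g)\le4w(g)+\Delta(f)\le H|g|/2+H|f| .
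\]

\paragraph{Complexity.}
There are at most $H|V|$ raises. The value $d(e)$ changes only when the label of an
endpoint reaches a multiple of $w(e)$, which happens at most $2H/w(e)$ times. At
each endpoint we file $e$ under the next such multiple, so each change is detected
in constant time. While $d(e)$ is unchanged, at most one arc of $e$ is admissible,
and that arc is saturated at most once. So there are $O(HK(w))$ saturations, and
every augmentation causes one.

We store the arcs already followed in link-cut trees, directed towards the roots.
Let $v$ be the root of the tree containing $s$. If $v=t$, augment along the tree
path. If no admissible arc leaves $v$, raise $y(v)$. Otherwise take an admissible
arc $(v,v')$. Link it if $v'$ is in another tree, and augment around the cycle it
closes if not. A tree arc is cut when it is saturated or its value $d$ changes.
The number of links exceeds the number of cuts by at most $|V|$. The total time is
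thus $\tO(|E|+H(|V|+K(w)))$. \qed

\appendix
\section{Missing Proof in Section~\ref{sec:reweight}}\label{app:mix}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Before a given round, let $v_a$ be row $a$ of $W_{i-1}$ with $1/p$ subtracted from
every entry. Let $\Psi=\sum_a\|v_a\|^2$, so that initially $\Psi\le p$. The round
replaces $v_a$ by $\sum_bM_i(a,b)(v_a+v_b)/2$. By convexity and the parallelogram
law, $\Psi$ drops by at least
\[
\tfrac14\sum_{a,b}M_i(a,b)\,\|v_a-v_b\|^2 .
\]

Let $x_a=\langle v_a,\xi\rangle$. The vector $x$ sums to zero and differs from
$W_{i-1}\xi$ by a constant. Put $Z=\sum_ax_a^2$. Then $\E[Z]=\Psi$, and
$Z\le p\Psi$ always. Let $\mu$ be a median of $x$. Every pair in the support of
$M_i$ has $\mu$ between its two values, so
\[
\sum_{a,b}M_i(a,b)(x_a-x_b)^2\ \ge\ 2\sum_a(x_a-\mu)^2\ \ge\ 2Z .
\]

Let $\gamma=2\ln(4p^3)$. By Hoeffding's inequality and a union bound, with
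probability at least $1-1/(2p)$ all pairs satisfy
$(x_a-x_b)^2\le\gamma\|v_a-v_b\|^2$. On this event $\Psi$ drops by at least
$Z/(2\gamma)$. The complementary event contributes at most $\Psi/2$ to $\E[Z]$, and
$\Psi$ never increases. So the expected drop is at least $\Psi/(4\gamma)$.

After $T$ rounds, $\E[\Psi]\le pe^{-T/(4\gamma)}$. For a suitable $T=O(\log^2n)$,
Markov's inequality gives $\Psi\le1/(16p^2)$ with high probability. Then every
entry of $W_T$ is within $1/(4p)$ of $1/p$.
\end{proof}

\end{document}
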